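\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title[Varieties with $q(X)=\dim(X)$ and $P_2(X)=2$: a short proof]{A short proof of Jiang's theorem on varieties with $q(X)=\dim(X)$ and $P_2(X)=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Jiang's classification of smooth projective varieties with $q(X)=\dim(X)$ and $P_2(X)=2$ by restricting line bundles to a fiber of the bicanonical pencil.
\end{abstract}

\maketitle

Let $X$ be a smooth projective variety whose irregularity $q(X)=h^1(X,\cO_X)$ equals its dimension. If the plurigenera $P_m(X)=h^0(X,\omega_X^m)$ are small, $X$ is close to being an abelian variety. It is birational to one when $\kappa(X)=0$, by Kawamata (\cite{Ka}), and already when $P_2(X)=1$, by Chen and Hacon (\cite{CH1}, \cite{CH2}). The cases $P_3(X)=2$, $3$, $4$ were settled in \cite{HP}, \cite{Ha}, \cite{CH3} respectively, and the case $P_2(X)=2$ by Jiang (\cite{J2}). This note gives a short proof of his result (Theorem \ref{main}).

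\medskip\noindent{\bf Theorem} (Jiang). {\em
If $q(X)=\dim(X)$ and $P_2(X)=2$, then $\kappa(X)=1$. Moreover, there are an abelian variety $K$, a smooth projective curve $C$, and a finite group $G$ acting diagonally and freely on $K\times C$, such that $X$ is birational to $(K\times C)/G$ and the cover $C\to C/G$ has exactly two branch points.}
\medskip

The proof in \cite{J2} works on the Iitaka fibration. It shows that the base is birational to an abelian variety, studies how the components of the locus $V_0(\omega_X)\subset\Pic^0(X)$ meet after translation, and excludes $\kappa(X)\ge 2$ with Harder--Narasimhan filtrations on an elliptic curve. Along the way it uses theorems of Koll\'ar, Viehweg and Hacon on direct images, Simpson's theorem on torsion points, the constancy of twisted plurigenera, several results of Chen and Hacon, and Kawamata's structure theorem.

None of these steps or results is invoked below. We start instead from the pencil $|2K_X|$. The line bundles $P$ such that both $P$ and $P^{-1}$ lie in $V_0(\omega_X)$ have only finitely many restrictions to a fiber of this pencil, because its fixed part has only finitely many subdivisors (Lemma \ref{pencil}). This finiteness forces the Albanese morphism to be birationally \'etale in the direction of the fiber (Proposition \ref{key}), and the classification follows by covering space theory. Apart from textbook material, the inputs are the three theorems stated in Section 1. Two of them, the surjectivity of the Albanese morphism and the Green--Lazarsfeld theory, are also quoted in \cite{J2}. The third is Mukai's equivalence.

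The idea of adding divisors in $|K_X+P|$ and $|K_X-P|$ comes from Ein and Lazarsfeld (\cite{EL}, Proposition 2.1). The closest earlier argument is Pareschi's proof of the Chen--Hacon theorem (\cite{Pa}), which combines that idea with the Fourier--Mukai transform; Proposition \ref{key} is a version of it relative to an abelian subvariety. The Claim in the proof of that proposition also follows from the known invariance of $V_0(\omega_X)$ under inversion, a by-product of the Chen--Jiang decomposition theory (see \cite{CJ} and \cite{PPS}; the former also applies this theory to the bicanonical map). We prove the Claim directly and use neither the invariance nor the decomposition.

All varieties are complex.

\section{Preliminaries}

Let $X$ be a smooth projective variety of dimension $n$. We write $H^\bullet$ for the direct sum of all cohomology groups.

\subsection{Albanese variety}
Let $a:X\to A=\Alb(X)$ be the Albanese morphism. We identify $\Pic^0(A)$ with $\Pic^0(X)$. The following is the case $m=2$ of the surjectivity criterion of \cite{J1}.

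\begin{theo}\label{surj}
If $0<P_2(X)\le 2$, then $a$ is surjective.
\end{theo}

This serves only to make $a$ surjective and generically finite when $q(X)=n$. That property by itself puts no upper bound on $\kappa(X)$: for $n\ge2$, it holds for double covers of abelian varieties branched along smooth ample divisors.

\subsection{Cohomological loci}
Set
\begin{align*}
V&=V_0(\omega_X)=\{P\in\Pic^0(X)\mid H^0(X,\omega_X\otimes P)\neq0\},\\
W&=\{P\in V\mid P^{-1}\in V\}.
\end{align*}
We use the results of Green and Lazarsfeld (\cite{GL1}, \cite{GL2}) in the form given in \cite{EL}, \S1. There, item (1) below is Lemma 1.8, item (2) is (1.2.1), and item (3) is (1.10) together with (1.3) and (1.5.1). Item (3) is trivial when $c=0$.

\begin{theo}\label{GL}
Assume that $a$ is generically finite onto its image.
\begin{itemize}
\item[\rm(1)] If $P\in\Pic^0(X)$ and $H^\bullet(X,P)\ne0$, then $P^{-1}\in V$.
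\item[\rm(2)] Each irreducible component $S$ of $V$ is a translate of $p^*\Pic^0(B)$, for some quotient $p:A\to B$ with connected kernel.
\item[\rm(3)] Let $c$ be the codimension of $S$ in $\Pic^0(X)$. For general $P\in S$, there is a nonzero $\eta\in H^0(X,\Omega_X^{n-c}\otimes P)$ such that $\eta\wedge(p\circ a)^*\theta=0$ for all $\theta\in H^0(B,\Omega^1_B)$.
\end{itemize}
\end{theo}

\subsection{Homogeneous bundles}
A coherent sheaf on an abelian variety $B$ is called a {\em homogeneous bundle} if it is zero or a successive extension of elements of $\Pic^0(B)$.

\begin{theo}[Mukai]\label{Mukai}
Let $\cF$ be a bounded complex of coherent sheaves on $B$. If the set of $Q\in\Pic^0(B)$ with $H^\bullet(B,\cF\otimes Q)\ne0$ is empty, then $\cF$ is exact. If this set is finite, the cohomology sheaves of $\cF$ are homogeneous bundles.
\end{theo}

Indeed, the set in question is the support of the Fourier--Mukai transform of $\cF$, and this transform is an equivalence (\cite{Mu}, Theorem 2.2). Up to a fixed shift, its inverse sends skyscraper sheaves to elements of $\Pic^0(B)$, hence sheaves of finite length to homogeneous bundles.

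\subsection{Restriction to fibers}\label{slices}
Let $g:X\to B$ be a surjective morphism to an abelian variety, let $B_0\subset B$ be an abelian subvariety, and let $h:X\to B/B_0$ be the induced morphism. By a {\em slice} we mean a connected component $Z$ of a fiber of $h$ over the dense open set where $h$ is smooth. The morphism $g$ sends $Z$ into a coset of $B_0$, so after a translation it gives $g_Z:Z\to B_0$. We have $\omega_X|_Z\simeq\omega_Z$, and $(g^*Q)|_Z\simeq g_Z^*(Q|_{B_0})$ for $Q\in\Pic^0(B)$.

By Stein factorization, the slices form a smooth projective family over an irreducible base, and they cover a dense open subset of $X$. A nonzero section of a line bundle $M$ on $X$ stays nonzero on a general slice. By semicontinuity,
\begin{equation}\label{restrict}
H^0(X,M)\neq0\ \Longrightarrow\ H^0(Z,M|_Z)\ne0\quad\text{for every slice }Z.
\end{equation}

\begin{lemm}\label{relative}
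Let $L$ be a line bundle on $X$ such that the set
$$\Sigma=\{Q\in\Pic^0(B)\mid H^\bullet(X,L\otimes g^*Q)\ne0\}$$
has finite image $\Sigma_0$ in $\Pic^0(B_0)$. Then, for every slice $Z$,
\begin{itemize}
\item[\rm(1)] $H^\bullet(Z,L|_Z\otimes g_Z^*N)=0$ for all $N\in\Pic^0(B_0)\smallsetminus\Sigma_0$;
\item[\rm(2)] $g_{Z*}(L|_Z)$ is a homogeneous bundle on $B_0$.
\end{itemize}
\end{lemm}

\begin{proof}
Given $N\notin\Sigma_0$, choose $Q\in\Pic^0(B)$ restricting to $N$. Every twist of $Q$ by an element of $\Pic^0(B/B_0)$ also restricts to $N$, so it lies outside $\Sigma$. By the projection formula and Theorem \ref{Mukai}, $Rh_*(L\otimes g^*Q)=0$. Base change over the open set where $h$ is smooth gives (1). Item (2) follows from (1) and Theorem \ref{Mukai} applied to $Rg_{Z*}(L|_Z)$.
\end{proof}

\section{Varieties with $q(X)=\dim(X)$ and surjective Albanese morphism}

Here we show that the set $W$ controls the branching of $a$. We write
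$$X\longrightarrow\overline X=\Spec(a_*\cO_X)\overset{\bar a}{\longrightarrow}A$$
for the Stein factorization. Under the hypotheses below, the first morphism is birational.

\begin{prop}\label{key}
Assume that $q(X)=\dim(X)$ and that $a$ is surjective. Let $A_0\subset A$ be an abelian subvariety such that $W$ has finite image in $\Pic^0(A_0)$. Then $\bar a$ is \'etale over the inverse image of a dense open subset of $A/A_0$.
\end{prop}

\begin{proof}
We first pass from $W$ to $V$.

\medskip\noindent{\bf Claim:} {\em $V$ has finite image in $\Pic^0(A_0)$.}
\medskip

Let $S$ be an irreducible component of $V$, and take $p:A\to B$, $P\in S$ and $\eta$ as in Theorem \ref{GL}. Set $g=p\circ a$ and $B_0=p(A_0)$. It is enough to prove that $B_0=0$, for then $S$ restricts to a single point of $\Pic^0(A_0)$.

Since $q(X)=n$, the form $\eta$ has degree $d=\dim(B)$. Let $\theta_1,\dots,\theta_d$ be the pullbacks of a basis of $H^0(B,\Omega^1_B)$, and let $B^\circ\subset B$ be a dense open set over which $g$ is smooth. On $g^{-1}(B^\circ)$ the $\theta_i$ are pointwise independent and $\eta\wedge\theta_i=0$. Hence
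$$\eta=u\,\theta_1\wedge\dots\wedge\theta_d$$
for a nonzero section $u$ of $P$ over $g^{-1}(B^\circ)$. Fix a slice $Z$ of $X\to B/B_0$ through a point where $u$ is defined and does not vanish. Then $g_{Z*}(P|_Z)\neq0$.

Next we check that Lemma \ref{relative} applies to $L=P$. If $Q\in\Sigma$, then $P\otimes g^*Q$ lies in $S\subset V$, and its inverse lies in $V$ by Theorem \ref{GL}(1). Thus $P\otimes g^*Q\in W$, so $\Sigma$ has finite image in $\Pic^0(A_0)$. Since $A_0\to B_0$ is surjective, $\Pic^0(B_0)\to\Pic^0(A_0)$ has finite kernel, and $\Sigma_0$ is finite as required.

By Lemma \ref{relative}(2), the nonzero sheaf $g_{Z*}(P|_Z)$ contains some $N_0\in\Pic^0(B_0)$. The corresponding map $g_Z^*N_0\to P|_Z$ is a nonzero map between numerically trivial line bundles, hence an isomorphism. The restrictions to $Z$ of the elements of $S$ therefore form the {\em group} $g_Z^*\Pic^0(B_0)$.

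Now let $N\in\Pic^0(B_0)$ be arbitrary. The inverse of $P|_Z\otimes g_Z^*N$ belongs to this group, so it equals $P'|_Z$ for some $P'\in S$. By (\ref{restrict}) we have $H^0(Z,\omega_Z\otimes P'|_Z)\ne0$, and Serre duality gives
$$H^{\dim(Z)}(Z,P|_Z\otimes g_Z^*N)\ne0.$$
By Lemma \ref{relative}(1), $N\in\Sigma_0$. Hence $\Pic^0(B_0)$ is finite, so $B_0=0$ and the Claim holds.

\medskip
By the Claim and Theorem \ref{GL}(1), Lemma \ref{relative} applies to the morphism $a$, the subvariety $A_0$, and $L=\cO_X$. So for each slice $Z$ of $X\to A/A_0$, the algebra $\cR=a_{Z*}\cO_Z$ is a homogeneous bundle on $A_0$. Its discriminant is a section of $(\det\cR)^{-2}\in\Pic^0(A_0)$. This section is nonzero because $Z$ is reduced and the characteristic is zero, so it vanishes nowhere. Hence $\Spec(\cR)\to A_0$ is \'etale.

By generic base change, the fiber of $\overline X$ over a general point of $A/A_0$ is the disjoint union of the schemes $\Spec(a_{Z*}\cO_Z)$, where $Z$ runs through the slices over that point. Thus $\bar a$ is unramified over the inverse image of a dense open subset of $A/A_0$. A dominant unramified morphism from a variety to a smooth variety is \'etale, and the proposition follows.
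\end{proof}

\section{Varieties with $q(X)=\dim(X)$ and $P_2(X)=2$}

From now on, $q(X)=\dim(X)=n$ and $P_2(X)=2$. By Theorem \ref{surj}, $a$ is surjective and generically finite. After blowing up $X$, we may assume that
$$|2K_X|=\Phi+\varphi^*|\cO_{\mathbb P^1}(1)|,$$
where $\Phi$ is the fixed part and $\varphi:X\to\mathbb P^1$ is a surjective morphism.

\begin{lemm}\label{pencil}
There is an abelian subvariety $A_0\subset A$ of codimension at most $1$ such that $W$ has finite image in $\Pic^0(A_0)$.
\end{lemm}

\begin{proof}
Let $F$ be a connected component of a general fiber of $\varphi$, and let $A_0$ be the image of the homomorphism $\Alb(F)\to A$. A translate of $A_0$ contains $a(F)$, so $\dim(A_0)\ge n-1$. Since $\Pic^0(A_0)\to\Pic^0(F)$ has finite kernel, it suffices to show that $W$ has finite image in $\Pic^0(F)$.

For $P\in W$, choose $D\in|K_X+P|$ and $D'\in|K_X-P|$. Then $D+D'=\Phi+\varphi^*(t)$ for some $t\in\mathbb P^1$, so
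$$D=D_1+D_2,\qquad 0\le D_1\le\Phi,\qquad 0\le D_2\le\varphi^*(t).$$
Each component of $D_2$ is disjoint from $F$ or equal to $F$, and $\cO_F(F)$ is trivial. Hence $P|_F\simeq\cO_X(D_1-K_X)|_F$, and there are only finitely many possibilities for $D_1$.
\end{proof}

\begin{theo}\label{main}
Let $X$ be a smooth projective variety such that $q(X)=\dim(X)$ and $P_2(X)=2$. There are an abelian variety $K$, a smooth projective curve $C$, and a finite group $G$, acting faithfully on $C$ and faithfully by translations on $K$, such that $X$ is birational to the quotient $(K\times C)/G$ by the diagonal action. This action is free, the curve $C/G$ is elliptic, the cover $C\to C/G$ has exactly two branch points, and $\kappa(X)=1$.
\end{theo}

\begin{proof}
Take $A_0$ as in Lemma \ref{pencil} and let $\pi:A\to E=A/A_0$ be the quotient. By Proposition \ref{key}, there is a dense open set $U\subset E$ such that $X^\circ=\bar a^{-1}(A^\circ)$ is a connected finite \'etale cover of $A^\circ=\pi^{-1}(U)$. If $E$ were a point, $\overline X$ would be an abelian variety and $P_2(X)$ would be $1$. So $E$ is an elliptic curve.

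The morphism $X\to E$ has connected fibers. Indeed, let $X\to E_1\to E$ be its Stein factorization. Since $a$ is surjective, so is the Albanese morphism of $E_1$, and $E_1$ is elliptic. Then $\pi$ factors through $E_1$, and $E_1=E$ because $\pi$ has connected fibers.

\medskip\noindent{\em The abelian variety $K$.}
Write $A_0=\mathbb C^{n-1}/\Lambda_0$. The action of $\mathbb C^{n-1}$ on $A^\circ$ by translations lifts to the covering space $X^\circ$. Each fiber of $X^\circ\to U$ is a connected finite cover of a coset of $A_0$. It is therefore a single orbit, and the stabilizer $\Lambda$ of a point is a subgroup of finite index in $\Lambda_0$. The elements of $\Lambda_0$ act by deck transformations of $X^\circ\to A^\circ$, and a deck transformation with a fixed point is the identity. So $\Lambda$ does not depend on the point, and the abelian variety $K=\mathbb C^{n-1}/\Lambda$ acts simply transitively on every fiber of $X^\circ\to U$.

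\medskip\noindent{\em The curve $C$ and the group $G$.}
Choose an elliptic curve $E'\subset A$ such that the sum $A_0\times E'\to A$ is an isogeny. Let $C^\circ$ be a connected component of $\bar a^{-1}(E'\cap A^\circ)$; it is a finite \'etale cover of $U$. Let $G\subset K$ be the stabilizer of $C^\circ$.

Suppose that $\gamma\in K$ sends one point of $C^\circ$ into $C^\circ$. Then the image of $\gamma$ in $A_0$ lies in $E'$, so $\gamma$ permutes the components of $\bar a^{-1}(E'\cap A^\circ)$, and hence $\gamma\in G$. It follows that $G$ acts simply transitively on the fibers of $C^\circ\to U$; in particular, $G$ is finite. It also follows that the fibers of the surjection
$$K\times C^\circ\longrightarrow X^\circ,\qquad(k,x)\longmapsto k\cdot x$$
are the orbits of the diagonal action $\gamma\cdot(k,x)=(k-\gamma,\gamma\cdot x)$. This surjection is a map between finite \'etale covers of $A^\circ$, so it is algebraic.

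Let $C$ be the smooth completion of $C^\circ$. Then $G$ acts on $C$ with quotient $E$, and $X$ is birational to $(K\times C)/G$. The action on $K\times C$ is free, since it is free on $K$.

\medskip\noindent{\em The branch points.}
Translations act trivially on $H^0(K,\omega_K^2)$, so
$$P_2(X)=\dim H^0(C,\omega_C^2)^G.$$
An invariant section of $\omega_C^2$ is the pullback of a rational section of $\omega_E^2\simeq\cO_E$. Over a point with ramification index $e$, such a pullback is regular exactly when the order of the pole is at most $\lfloor2-2/e\rfloor$. This number is $0$ for $e=1$ and $1$ for $e\ge2$. If $\Delta$ is the reduced branch divisor of $C\to E$, we obtain
\begin{equation}\label{count}
P_2(X)=h^0(E,\cO_E(\Delta)),
\end{equation}
so $\deg(\Delta)=2$. In particular $C$ has genus at least $2$, and $\kappa(X)=\kappa(K\times C)=1$ because the quotient map is \'etale.
\end{proof}

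\begin{rema}
The count (\ref{count}) is classical, and it also concludes the proof in \cite{J2}. It gives the converse as well: every quotient $(K\times C)/G$ as in Theorem \ref{main} has $P_2=2$, and its irregularity $\dim(K)+1$ equals its dimension.
\end{rema}

\end{document}
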